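# The Witten spectral gap on conic manifolds from Cartan's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ludwig's spectral gap theorem for the Witten Laplacian on a conformally conic manifold, including the count of the small eigenvalues by the intersection cohomology of the local Morse data. All the analysis is done with Cartan's homotopy formula, a change of variables and the Cauchy–Schwarz inequality. The proof works in every dimension $N\ge 2$ and for every metric quasi-isometric to a conic one.

## 1. The theorem

Let $X$ be a compact space that is a smooth Riemannian manifold of dimension $N\ge2$ outside a finite set $\Sigma$. Each $p\in\Sigma$ has a neighbourhood that is a cone over a closed manifold $L_p$, on which the metric $g$ is quasi-isometric to $dr^2+r^2g_{L_p}$. Conformally conic manifolds have this property.

Let $f:X\to\mathbb R$ be an *admissible Morse function*. This means that $f$ is continuous, that it is smooth and Morse on $X\setminus\Sigma$, that $|df|$ is bounded away from zero near $\Sigma$, and that near each $p\in\Sigma$
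$$f=f(p)+rh+f_2,\qquad h\in C^\infty(L_p),\qquad |f_2|+r|df_2|=o(r).$$
In [L1] the remainder is written $O(r^{1+\delta})$, and this expansion is differentiated in the proofs there. We have made the derivative bound explicit. Appendix A shows that a bound on the values of $f_2$ alone would make the theorem false.

The *Witten Laplacian* is $\Delta_t=d_td_t^*+d_t^*d_t$, where $d_t=e^{-tf}de^{tf}$ acts on $L^2$ forms with its maximal domain. For even $N$ the closed extension of $d_t$ is unique, by [C] and the boundedness of $f$, so this is the operator of [L1].

For $p\in\Sigma$ and $0<\delta\ll\epsilon\ll1$, put $B=\{r\le\epsilon\}$ and
$$M_p=B\cap\{|f-f(p)|\le\delta\},\qquad l_p^-=B\cap\{f=f(p)-\delta\},\qquad m_p^i=\dim IH^i(M_p,l_p^-).$$
Here $IH$ is real intersection cohomology with middle perversity. Balls of a conformally conic metric give the same numbers (Appendix B). Set
$$c_i(f)=\#\{\text{critical points of index } i \text{ in } X\setminus\Sigma\}+\sum_{p\in\Sigma}m_p^i .$$

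**Theorem.** *There are $C_1,C_2,C_3,t_0>0$ such that for all $t\ge t_0$:*

1. $\operatorname{spec}(\Delta_t)\cap(C_1e^{-C_2t},\,C_3t)=\emptyset$;
2. *the spectral subspace of $\Delta_t$ for $[0,1]$ has dimension $c_i(f)$ in degree $i$.*

### Previous work

For $\Sigma=\emptyset$ the theorem is due to Witten [W] and Helffer–Sjöstrand [HS]. For even-dimensional conformally conic manifolds it is the main theorem of Ludwig [L1], which is applied to complex cones in [L2].

Álvarez López–Calaza [AC] and Jayasinghe–Quan–Yu [JQY] treat deeper stratifications, but for model metrics and other classes of functions. Le Peutrec–Nier–Viterbo [LNV] count small eigenvalues for non-Morse functions on smooth manifolds. For general $h$, the only proof I know is that of [L1].

That proof locates the essential spectrum of a model operator on the infinite cone by perturbation theory for regular singular operators, with a separate argument in the middle degree. Agmon estimates then give decay of the harmonic forms, and this decay is used to compute the model cohomology. A further perturbation argument handles general $g$ and $f$. Finally, the resolvent analysis of Bismut–Lebeau transfers the result to $X$.

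### What is new

The proof below needs none of these steps. It also needs no formula for $\Delta_t$, no compact embedding and no harmonic oscillator. It rests on two observations.

* The cohomology of the infinite cone can be computed first, by two flows and Mayer–Vietoris. It is finite dimensional, and this alone gives the model gap (§3).
* The time-one map of a descending flow, multiplied by a cutoff, is a homotopy equivalence between $X$ and the model cones up to errors $O(e^{-ct})$. The homotopies have norm $O(t^{-1/2})$. These two bounds give the two ends of the gap (§4).

Smooth critical points and singular points are treated together. The assumptions in [L1] on the parity of $N$ and on the derivatives of $g$ are not needed.

The infinite cone and its rescaling are as in [L1]. The idea of identifying weighted cohomology with relative cohomology goes back to [FS, BS]. Cartan's formula along flows is used in Morse theory in [HL, DR], and in $L^p$-cohomology in [P]. Lemma 1 is an approximate version of the homotopy invariance of spectral density functions due to Gromov–Shubin [GS].

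### Standard facts used

We use de Rham's theorem for locally $L^2$ forms, the exact sequence of a pair and stratified homotopy invariance for $IH$, and the following two facts.

**(A)** [BL, Theorem 2.4, Corollary 2.5]. If a Hilbert complex has finite-dimensional cohomology, then the kernel of its Laplacian is isomorphic to the cohomology, and the spectrum lies in $\{0\}\cup[\gamma,\infty)$ for some $\gamma>0$. This is a consequence of the open mapping theorem.

**(B)** *The cone formula.* Let $B$ be a truncated metric cone with vertex $p$ over a closed manifold $L$ of dimension $N-1$. Put
$$I^i=H^i(L)\ \text{ for } i<N/2,\qquad I^i=0\ \text{ for } i\ge N/2 .$$
The natural maps to $H^i(B\setminus p)=H^i(L)$ identify $I^i$ both with the maximal $L^2$-cohomology of $B\setminus p$ ([C]; see also [HM, §3.5]) and with $IH^i(B)$ ([GM]). For odd $N$ we use the middle perversity for which this holds.

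## 2. Set-up and two tools

Throughout, $c$ and $C$ denote positive constants independent of $t$.

### Critical points as cone points

Let $P$ be the finite set consisting of $\Sigma$ and the smooth critical points, and put $X_0=X\setminus P$. At a smooth critical point, take polar coordinates in a Morse chart, so that $L_p=S^{N-1}$ and $f=f(p)+r^2h$.

Every $p\in P$ now has a model
$$\Gamma_p=(0,\infty)\times L_p,\qquad dr^2+r^2g_{L_p},\qquad f'=f(p)+r^kh,$$
with $k=1$ for $p\in\Sigma$ and $k=2$ otherwise. Let $X'$ be the disjoint union of the cones $\Gamma_p$. We identify $X_0$ and $X'$ for small $r$, and there
$$|f-f'|+r|d(f-f')|=o(r^k).\tag{1}$$

Let $\xi$ be the gradient of $h$ on $L=L_p$, regarded as a vector field on $\Gamma_p$ independent of $r$. Then
$$k^2h^2+|\xi|_L^2>0\quad\text{on }L.\tag{2}$$
For $k=2$ this is nondegeneracy. For $k=1$ the left side is $|df'|^2$, so (2) follows from (1) and the lower bound on $|df|$.

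Deleting a smooth point does not change the maximal domain of $d$. Indeed, let $\chi_\rho$ be a standard cutoff equal to $1$ near the point and supported in the $\rho$-ball. Then $\|d\chi_\rho\|_{L^2}=O(\rho^{N/2-1})=O(1)$. Hence $d\chi_\rho\wedge\omega\to0$ in $L^1$ as $\rho\to0$, for every $\omega\in L^2$.

### Weights

For an open subset $U$ of $X_0$, put
$$\|\omega\|^2=\int_U|\omega|^2e^{-2tf},\qquad \mathcal D_t(U)=\{\omega:\ \|\omega\|+\|d\omega\|<\infty\},$$
where $d\omega$ is taken in the sense of distributions. On $X'$ use $f'$ in place of $f$. Multiplication by $e^{-tf}$ is unitary onto the unweighted $L^2$ space and turns $d$ into $d_t$. So we may regard $\Delta_t$ as the Laplacian of $(\mathcal D_t(X_0),d)$. Let $\Delta_t'$ be the Laplacian of $(\mathcal D_t(X'),d)$.

### Flows

The *distortion* of a diffeomorphism $\psi$ at a point is $\max(|D\psi|,|(D\psi)^{-1}|)$. Let $\psi$ be an open embedding of a manifold with weight $e^{-2tf}$ into one with weight $e^{-2t\tilde f}$. Suppose that on a set $E$ its distortion is at most $\ell$ and $f-\tilde f\circ\psi\ge m$. Changing variables gives
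$$\|1_E\,\psi^*\omega\|\le \ell^{2N}e^{-tm}\|\omega\|.\tag{3}$$

Let $V$ be a smooth vector field whose flow $\phi_s$ exists for $s\ge0$. By Gronwall's inequality, the distortion of $\phi_s$ at $x$ is at most $\exp\int_0^s|\nabla V|(\phi_u x)\,du$. If $V$ is a dilation-invariant field on a cone, then $|V|/r$ and $|\nabla V|$ are functions on $L$, and so they are bounded.

Integrating Cartan's formula gives
$$1-\phi_T^*=dK_T+K_Td,\qquad K_T=-\int_0^T\iota_V\phi_s^*\,ds.\tag{4}$$
This holds for all $\omega$ with $\omega,d\omega\in L^2_{\rm loc}$. To see it, mollify, and note that a compact set sweeps out a compact set in time $T$. There are two immediate consequences.

* If $K_T$ and $\phi_T^*$ are bounded operators, then they preserve $\mathcal D_t$.
* If $V$ is bounded, $d\omega=0$, and $\|\phi_s^*\omega\|$ decays exponentially in $s$, then $K_\infty\omega$ converges in norm and $\omega=dK_\infty\omega$.

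### Comparing Hilbert complexes

Let $(\mathcal H,d)$ and $(\mathcal H',d')$ be Hilbert complexes with Laplacians $\Delta$ and $\Delta'$. Fix a degree. Let $n(a)$ and $n'(a)$ be the dimensions, possibly infinite, of their spectral subspaces for $[0,a^2]$ in that degree.

**Lemma 1.** *Let $F:\mathcal H\to\mathcal H'$, $G:\mathcal H'\to\mathcal H$ and $K:\mathcal H\to\mathcal H$ be bounded operators of degrees $0,0,-1$ that preserve the domains of the differentials. Let $A\ge1$ and $0<\sigma\le\frac14$. Suppose that $\|F\|,\|G\|\le A$ and that, on these domains,*
$$\|d'F-Fd\|\le\sigma,\qquad\|dG-Gd'\|\le\sigma,\qquad\|1-GF-dK-Kd\|\le\sigma .$$
*If $a\ge0$ and $a\|K\|\le\frac18$, then $n(a)\le n'(b)$ for $b=16A^4(a+\sigma)$.*

*Proof.* Suppose not. Then there is a unit vector $u$ in the spectral subspace of $\Delta$ for $[0,a^2]$ such that $v=Fu$ is orthogonal to the spectral subspace of $\Delta'$ for $[0,b^2]$. We have $\|du\|,\|d^*u\|\le a$ and $\|d'v\|\le Aa+\sigma$.

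Put $z=\Delta'^{-1}v$. Then
$$\|d'z\|^2+\|d'^*z\|^2=\langle v,z\rangle\le A^2/b^2 .$$
Write $v=d'\alpha+\beta$ with $\alpha=d'^*z$ and $\beta=d'^*d'z$. The two summands are orthogonal, so
$$\|\beta\|^2=\langle\beta,v\rangle=\langle d'z,d'v\rangle\le\frac Ab(Aa+\sigma)\le\frac1{16A^2}.$$
Also
$$|\langle Gd'\alpha,u\rangle|\le|\langle G\alpha,d^*u\rangle|+\sigma\|\alpha\|\le\frac Ab(Aa+\sigma)\le\frac1{16}.$$
Therefore
$$1=\|u\|^2\le\sigma+|\langle Ku,d^*u\rangle|+|\langle Kdu,u\rangle|+|\langle Gd'\alpha,u\rangle|+A\|\beta\|\le\tfrac14+\tfrac18+\tfrac18+\tfrac1{16}+\tfrac14<1,$$
a contradiction. ∎

## 3. The infinite cone

Fix $p\in P$ and write $\Gamma=\Gamma_p$. Adding a constant to $f'$ only rescales the norm, so in this section we take $f'=r^kh$.

Put $L^-=\{h\le0\}\subset L$. Let $\rho^i:I^i\to H^i(L^-)$ be the restriction map, and set
$$\mu_p^i=\dim\ker\rho^i+\dim\operatorname{coker}\rho^{i-1}.$$

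By (2) and compactness, there is $\eta_0\in(0,1)$ such that $\xi\ne0$ on $\{|h|\le\eta_0\}$ and $kh-|\xi|_L^2\le-c$ on $\{h\le\eta_0\}$. The vector field $Y=\partial_r-r^{-1}\xi$ then satisfies
$$Yr=1,\qquad Yh\le0,\qquad Yf'=r^{k-1}(kh-|\xi|^2_L)\le-cr^{k-1}\ \text{ on }\{h\le\eta_0\}.\tag{5}$$
Since $rY$ is dilation invariant, $|Y|\le C$ and $|\nabla Y|\le C/r$.

**Lemma 2.** $\dim H^i(\mathcal D_1(\Gamma))=\mu_p^i$.

*Proof.* Write $\mathcal D=\mathcal D_1$. For $0<\eta\le\eta_0$, put
$$B_\eta=\{r<2+\eta\},\qquad W_\eta=\{r>2-\eta,\ h<\eta\},\qquad Z_\eta=\{r\ge2+\eta,\ h\ge\eta\}.$$
Thus $Z_\eta$ is the complement of $B_\eta\cup W_\eta$. Let $\mathcal Z_\eta\subset\mathcal D(\Gamma)$ be the subcomplex of forms supported in $Z_\eta$.

*Step 1: $\mathcal D(W_\eta)$ is acyclic.* By (5), the time-$s$ flow of $Y$ maps $W_\eta$ into itself and lowers $f'$ by at least $cs$. Its distortion is at most $\exp\int_0^sC(1+u)^{-1}du=(1+s)^C$. By (3), the pull-back has norm at most $(1+s)^{2NC}e^{-cs}$. So every closed form is exact, by (4).

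*Step 2: $\mathcal Z_\eta$ is acyclic.* Extend its elements by zero to $\mathbb R\times L$, and use the flow $(r,y)\mapsto(r-s,y)$ of $-\partial_r$. Pull-back by this flow preserves support in $Z_\eta$. At points that are mapped into $Z_\eta$, the flow lowers $f'$ by $(r^k-(r-s)^k)h\ge\eta s$, and its distortion is $r/(r-s)\le1+s$. Apply (3) and (4) as before.

*Step 3: Mayer–Vietoris.* Consider the sequence
$$0\to\mathcal Z_\eta\to\mathcal D(\Gamma)\to\mathcal D(B_\eta)\oplus\mathcal D(W_\eta)\to\mathcal D(B_\eta\cap W_\eta)\to0,$$
whose maps are inclusion, restriction and difference. It is exact at the first two terms. We claim that it becomes exact everywhere in the direct limit $\eta\downarrow0$.

Two forms that agree on the overlap glue to a form on $B_\eta\cup W_\eta$. Multiply this form by $1-\theta(r-2)\theta(h)$, where $\theta$ is smooth, equals $0$ on $(-\infty,\eta/2]$, and equals $1$ on $[3\eta/4,\infty)$. The factor has bounded differential, vanishes near $Z_\eta$, and equals $1$ on $B_{\eta/2}\cup W_{\eta/2}$. This gives exactness at the third term. A cutoff also gives exactness at the last term, because $B_{\eta/2}\cap W_{\eta/2}$ is relatively compact in $B_\eta\cap W_\eta$.

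By the same relative compactness, the limit of the last term is unchanged if we use locally $L^2$ forms. Each $B_\eta\cap W_\eta$ deformation retracts onto $\{2\}\times L^-$, so this limit has cohomology $H^*(L^-)$ by de Rham's theorem. On $B_\eta$ the weight is bounded above and below, so $\mathcal D(B_\eta)$ has cohomology $I^*$ by (B).

Cohomology commutes with direct limits. Steps 1 and 2 therefore leave the long exact sequence
$$\cdots\to H^i(\mathcal D(\Gamma))\to I^i\xrightarrow{\ \rho^i\ }H^i(L^-)\to H^{i+1}(\mathcal D(\Gamma))\to\cdots,$$
and the lemma follows. ∎

Now let $\lambda=t^{1/k}$. On $i$-forms, let $U$ be $\lambda^{N/2-i}$ times pull-back by the dilation $r\mapsto\lambda r$. Then $U$ is unitary from the weight $e^{-2f'}$ to the weight $e^{-2tf'}$, and $dU=\lambda Ud$. So on $\Gamma$ the operator $\Delta_t'$ is unitarily equivalent to $t^{2/k}\Delta_1'$. Since $k\le2$, Lemma 2 and (A) give a constant $\gamma>0$ such that on $X'$, for all $t\ge1$,
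$$\operatorname{spec}\Delta_t'\subset\{0\}\cup[\gamma t,\infty),\qquad \dim\ker\big(\Delta_t'|_{i\text{-forms}}\big)=\mu^i:=\sum_{p\in P}\mu_p^i.\tag{6}$$

## 4. From the cones to $X$

**Lemma 3.** *For large $t$, the complexes $\mathcal D_t(X_0)$ and $\mathcal D_t(X')$, taken in either order, satisfy the hypotheses of Lemma 1 with*
$$A\ \text{ independent of } t,\qquad\sigma=Ce^{-ct},\qquad\|K\|\le Ct^{-1/2}.$$

*Proof.* **The flow.** On each of $X_0$ and $X'$, fix a smooth positive function $w$ that equals $r^k$ near each $p\in P$ and equals $1$ outside a small neighbourhood of $P$. On $X'$ put
$$V=-\frac{kh\,r\partial_r+\xi}{1+r},\qquad\text{so that}\qquad Vf'=-\frac{r^k}{1+r}\big(k^2h^2+|\xi|_L^2\big)\le-cw .$$
Since $|V|\le Cr$, (1) shows that also $Vf\le-cw$ for small $r$. On $X_0$, patch this field with $-\operatorname{grad}f$ by a partition of unity. This gives a field, again called $V$, that agrees with the first one near $P$ and satisfies $Vf\le-cw$ on all of $X_0$.

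Thus on both spaces, reading $f'$ for $f$ on $X'$,
$$Vf\le-cw,\qquad|V|^2\le Cw,\qquad|Vw|\le Cw,\qquad|\nabla V|\le C.$$
On $X_0$, we take $\nabla$ with respect to an auxiliary metric that is exactly conic near $P$. This metric is quasi-isometric to $g$.

The field is bounded, and $w$ changes at most exponentially along it, so its flow $\phi_s$ is complete. For $0\le s\le2$, the maps $\phi_s$ have uniformly bounded distortion, for the auxiliary metric and hence for $g$. Moreover
$$cw\le w\circ\phi_s\le Cw,\qquad f-f\circ\phi_s\ge csw.\tag{7}$$

**The homotopy.** On either space, let $K=K_2$ be the operator in (4). Put $u=e^{-tf}|\omega|$. By (7) and Cauchy–Schwarz, pointwise almost everywhere,
$$e^{-tf}|K\omega|\le C\int_0^2w^{1/2}e^{-ctsw}\,(u\circ\phi_s)\,ds\le\frac C{\sqrt t}\Big(\int_0^2(u\circ\phi_s)^2\,ds\Big)^{1/2},$$
because $\int_0^\infty we^{-2ctsw}\,ds=1/(2ct)$. Squaring, integrating and changing variables gives $\|K\|\le Ct^{-1/2}$. The operator $\phi_2^*$ is bounded by (3). Hence $K$ preserves $\mathcal D_t$, and
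$$1-\phi_2^*=dK+Kd.\tag{8}$$

**The maps.** By (7), trajectories that start close enough to $P$ stay for time $2$ in the region where the two spaces and the two fields coincide. By (1), $f-f'=o(w)$. So (7) also gives, close enough to $P$,
$$f'-f\circ\phi_1\ge cw,\qquad f-f'\circ\phi_1\ge cw.\tag{9}$$

Fix a cutoff $\chi=\chi(r)$ that is supported in such a neighbourhood and equals $1$ near $P$. Define $F:\mathcal D_t(X_0)\to\mathcal D_t(X')$ and $G:\mathcal D_t(X')\to\mathcal D_t(X_0)$ by the same formula,
$$\omega\longmapsto\chi\,\phi_1^*\omega .$$
By (3) and (9), both maps are bounded in the weighted $L^2$ norms, uniformly in $t$.

The commutator of either map with $d$ is $d\chi\wedge\phi_1^*$. Since $w\ge c$ on the support of $d\chi$, it has norm $O(e^{-ct})$ by (3) and (9). In particular, both maps preserve domains.

Finally, (8) gives
$$1-GF-dK-Kd=\big(1-\chi\cdot(\chi\circ\phi_1)\big)\,\phi_2^* .$$
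The factor in parentheses vanishes near $P$, so this operator has norm $O(e^{-ct})$ by (3) and (7). The same identity and bound hold for $FG$ on $X'$. ∎

### Proof of the Theorem

Fix a degree $i$, and let $n$ and $n'$ be the counting functions of $\Delta_t$ and $\Delta_t'$. Let $t$ be large.

Apply Lemma 1 from $X'$ to $X_0$ with $a=0$. By (6),
$$\mu^i=n'(0)\le n(16A^4\sigma).$$

Next fix $\kappa>0$, independent of $t$, so small that $\kappa\sqrt t\,\|K\|\le\frac18$ and $32A^4\kappa<\sqrt\gamma$. Apply Lemma 1 from $X_0$ to $X'$ with $a=\kappa\sqrt t$. Since $\sigma\le a$, (6) gives
$$n(\kappa\sqrt t)\le n'(32A^4\kappa\sqrt t)=\mu^i .$$

For large $t$ we have $16A^4\sigma\le1\le\kappa\sqrt t$. Hence
$$n(16A^4\sigma)=n(1)=n(\kappa\sqrt t)=\mu^i .$$
As $\sigma=Ce^{-ct}$, this proves part 1 with $C_3=\kappa^2$. It also proves part 2 with $\mu^i$ in place of $c_i(f)$. It remains to show that these two numbers agree, which is a purely topological statement.

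## 5. The local Morse data

At a smooth critical point of index $j$, the space $I^*$ is $\mathbb R$ in degree $0$. The set $L^-$ is homotopy equivalent to $S^{j-1}$, and is empty if $j=0$. So $\mu_p^i$ is $1$ for $i=j$ and $0$ otherwise. The following lemma therefore completes the proof of the Theorem.

**Lemma 4.** *For $p\in\Sigma$,*
$$\dim IH^i(M_p,l_p^-)=\dim IH^i(B,l_p^-)=\mu_p^i .$$

*Proof.* Assume $f(p)=0$. Since $Yr=1$, the flow lines of $Y$ run from $r=0$ to $\partial B$, and they give $B\setminus p$ a product structure. On each line, $f\to0$ as $r\to0$. If $\epsilon$ is small, then at points of $B$ where $f<0$ we have $h\le\eta_0$, and hence $Yf<0$ by (1) and (5). So each line meets $\{f\le-\delta\}$ either not at all, or in a final segment that starts with a transversal crossing of $l_p^-$.

Sliding backwards along these segments deformation retracts $B\cap\{f\le-\delta\}$ onto $l_p^-$. The same construction for $-f$ retracts $B\cap\{f\ge\delta\}$ onto $B\cap\{f=\delta\}$. Thus $B$ deformation retracts onto $M_p$ by a deformation that takes place away from $p$. This proves the first equality.

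Sliding forwards along the segments carries $l_p^-$, inside $B\setminus p$, homeomorphically onto
$$\partial B\cap\{f\le-\delta\}=\{\epsilon\}\times\{\tilde h\le0\},\qquad\tilde h=\frac{f(\epsilon,\cdot)+\delta}{\epsilon}.$$
By (1), $\tilde h$ is $C^1$-close to $h$ when $\epsilon$ and $\delta/\epsilon$ are small. So $\tilde h$ has the sign of $h$ outside the collar $\{|h|<\eta_0\}$, and it increases strictly along the flow lines of $\xi$ across the collar. Sliding along those lines is an isotopy from $\{\tilde h\le0\}$ to $L^-$.

Consequently, under (B), the restriction map $IH^i(B)\to H^i(l_p^-)$ is identified with $\rho^i$. The exact sequence of the pair $(B,l_p^-)$ gives the second equality. ∎

**Corollary (Morse inequalities).** *For $0\le j\le N$,*
$$\sum_{i\le j}(-1)^{j-i}c_i(f)\ \ge\ \sum_{i\le j}(-1)^{j-i}\dim H^i_{(2)}(X),$$
*with equality for $j=N$.*

*Proof.* Since $f$ is bounded, $\mathcal D_t(X_0)$ computes $H^*_{(2)}(X)$. The spectral subcomplex for $(1,\infty)$ is contracted by $d^*\Delta_t^{-1}$. So the spectral subcomplex for $[0,1]$, whose terms have dimensions $c_i(f)$, also computes $H^*_{(2)}(X)$. The inequalities follow by rank–nullity. ∎

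## Appendix. Two conventions

These remarks concern only the formulation of the theorem. They are not used in the proof.

**A. The remainder needs a derivative bound.** We construct a function on a flat disc with $f=x+O(r^2)$ in values and $|df|\ge\frac13$, for which part 2 fails.

Choose $\beta\in C_c^\infty(-1,1)$ with $0\le\beta\le1$ and $\beta(0)=1$, and choose $b>0$ with $b|\beta'|\le\frac12$. Choose a smooth $q$ with $q=0$ on $(-\infty,0]$, $q>0$ on $(0,\infty)$ and $|q'|\le1$. For $0<\lambda\le1$ put
$$\Phi_\lambda(x,y)=x-b\,\beta(x)\beta(\zeta),\qquad\zeta=\frac y{\lambda+q(x)} .$$
Then $\Phi_\lambda=x$ outside a compact subset of $Q=(-2,2)^2$. The field $\partial_x+\zeta q'\partial_y$ annihilates $\zeta$, so the derivative of $\Phi_\lambda$ along it is at least $\frac12$. Its length is at most $\sqrt2$ where $|\zeta|\le1$. Hence $|d\Phi_\lambda|\ge\frac13$ everywhere.

As $\lambda\to0$, $\Phi_\lambda$ converges boundedly almost everywhere to a function $\Phi_0$. This limit equals $x$ outside $R=[0,1]\times[-1,1]$, and for some $\ell>0$ it is less than $-2\ell$ on a nonempty open subset of $R$. Take $u\in C_c^\infty(Q\cap\{x>-\ell\})$ with $u=1$ near $R$. Its Rayleigh quotient for the weight $e^{-2\tau\Phi_0}$ is $O(e^{-2\tau\ell})$. So the quotient for the weight $e^{-2\tau\Phi_\lambda}$ is arbitrarily small if we take $\tau$ large and then $\lambda$ small.

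Now take a closed surface that is flat near a marked point $p$, and a Morse function equal to $x$ near $p$. Choose pairwise disjoint squares tending to $p$: for each $j$, take $j$ squares of side $4s_j$ on which $s_j\le r^2$. On such a square, with centre $z$, replace the function by $x(z)+s_j\Phi_{\lambda_j}((\,\cdot-z)/s_j)$. Choose $\tau_j\ge1$ and $\lambda_j$ so that the quotient above is less than $s_j^2$.

The resulting $f$ has the stated properties. By min–max, $\Delta_t$ has at least $j$ eigenvalues in $[0,1]$ on functions when $t=\tau_j/s_j$. So the number of small eigenvalues is unbounded.

**B. Metric balls.** Let $g$ be conformally conic, normalised as in [L1], and let $\varrho=\operatorname{dist}_g(p,\cdot)$. The rescalings of $g$ at $p$, together with their Christoffel symbols, converge on compact annuli to those of the cone metric. Hence $\varrho/r\to1$, and rescaled minimising geodesics from $p$ subconverge in $C^1$ to radial rays. It follows that $|d\varrho-dr|\to0$ as $r\to0$, uniformly over the points where the Lipschitz function $\varrho$ is differentiable.

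Thus $\varrho$ increases strictly along $Y$, and along the corresponding field for $-f$. Also $\{\varrho=\epsilon\}$ is a graph $r=\epsilon v(y)$, with $v\to1$ in Lipschitz norm as $\epsilon\to0$. The proof of Lemma 4 therefore applies to $B=\{\varrho\le\epsilon\}$, with $\tilde h(y)=(f(\epsilon v(y),y)+\delta)/\epsilon$. This function is close to $h$ in Lipschitz norm, which is all that the last sliding argument uses.
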